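# CONFIDENCE BALLS AROUND ARBITRARY ESTIMATORS IN GAUSSIAN REGRESSION

Claude

*Autonomous unpublished manuscript*

A Gaussian vector of $\mathbb R^n$ with unknown mean $f$ and covariance $\sigma^2I_n$ is observed, and an estimator of $f$ is prescribed. Assuming only that this estimator is measurable, we center at it an honest confidence ball whose radius is, with high probability, at most $1+\theta$ times the realized loss plus a term of order $\sigma n^{1/4}$. This order is optimal, and the statement fails for $\theta=0$. For collections of linear spaces we also determine the optimal radius with its exact constants.

## 1. Introduction

We observe

$$Y=f+\sigma\varepsilon,\tag{1}$$

where $f\in\mathbb R^n$ is unknown and $\varepsilon$ is a standard Gaussian vector. Given a Borel map $g:\mathbb R^n\to\mathbb R^n$, we set

$$\hat f=g(Y),\qquad L=\|\hat f-f\|.$$

The smallest ball centered at $\hat f$ which contains $f$ has the unobservable radius $L$. We ask how closely this radius can be approached by an *honest* ball, that is, one which covers $f$ with probability at least $1-\beta$ for every $f\in\mathbb R^n$.

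Li (1989) showed that an honest radius cannot be of smaller order than $\sigma n^{1/4}$, and built asymptotic balls around Stein estimators. Baraud (2004) gave a nonasymptotic construction. He tests the hypotheses "$f\in S_m$" for a family of linear spaces of dimensions $\mathcal D_m\le n/2$, and divides $\beta$ into shares $\beta_m$. On $S_m$ his squared radius is, with probability $1-\alpha$, at most

$$C(\alpha)\max\{\mathcal D_m,\sqrt{n\log(1/\beta_m)},\log(1/\beta_m)\}\sigma^2.\tag{2}$$

The center is the projection estimator selected by the tests. The balls of Juditsky and Lambert-Lacroix (2003) and Cai and Low (2006) are also tied to particular estimators.

Two methods allow more general centers. Robins and van der Vaart (2006) randomize $Y$ into two independent vectors of variance $2\sigma^2$, compute any estimator from the first and assess it on the second; see also Belitser and Nurushev (2019). This gives optimal rates, but the center uses only half of the information, and nothing is learned about the loss of $g(Y)$. Bellec and Zhang (2021) work with $g(Y)$ itself, through Stein's unbiased risk estimate. They need a square integrable gradient, and their error involves $\mathbb E\operatorname{tr}[(\nabla g)^2]$. Discontinuous rules, such as least squares after variable selection, are excluded. For these rules, Tian (2020), Oliveira, Lei and Tibshirani (2021) and Chattopadhyay, Liu and Panigrahi (2026) estimate the expected risk by adding a small noise to the data.

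Our main result removes both the splitting and the regularity. For every $g$ and every $\theta\in\,]0,1]$ we give an explicit radius $\hat\rho$ such that

$$\mathbb P_f\big[L\le\hat\rho\le(1+\theta)L+C(\theta,\beta)\sigma n^{1/4}\big]\ge1-\beta\qquad\forall f\in\mathbb R^n.\tag{3}$$

Every bound in probability on the loss of an estimator thus becomes a bound on an honest radius around that same estimator, with almost the same constant. The procedure only evaluates $g$ at simulated points. To our knowledge, for a general $g$ nothing better than the trivial remainder $\sigma\sqrt n$ was available.

We show that (3) is false for $\theta=0$. The best remainder then lies between $\sigma n^{1/3}$ and $\sigma n^{3/8}$, up to a logarithm, and we leave the exact exponent open. In the setting of (2), we prove that the optimal squared radius on $S_m$ is equivalent to $(\mathcal D_m+(z_\alpha+z_\beta)\sqrt{2n})\sigma^2$. A single ball attains this value simultaneously on any $e^{o(\sqrt n)}$ given spaces.

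Section 2 presents the constructions for a known variance. Section 3 contains the lower bounds and treats a variance known only up to an interval. All proofs are in Section 4.

NOTATION. We write $\|\cdot\|$ for Euclidean norms, $\mathcal B(x,r)$ for closed balls and $\Pi_S$ for the orthogonal projector onto $S$. The $(1-u)$-quantiles of the $\chi^2(\mathcal D)$ and $\mathcal N(0,1)$ laws are $q_{\mathcal D}(u)$ and $z_u$, with $q_0=0$. We identify $\mathbb R^n$ with $\mathbb R^n\times\{0\}\subset\mathbb R^{n+1}$. Constants $C$ are numerical unless arguments are shown.

## 2. Confidence balls for a known variance

After rescaling, we assume throughout this section that $\sigma=1$.

### 2.1. The two ingredients

The loss of $g$ can be measured at a slightly perturbed copy of the data. Fix $\delta\in\,]0,1]$ and an integer $J\ge3$. Draw independent standard Gaussian vectors $Z_0,\dots,Z_J$, independent of $Y$, and put

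$$x^{(j)}=g(Y+\sqrt\delta Z_j),\qquad \check f=x^{(0)},\qquad \check L=\|\check f-f\|.$$

Let $x^*$ be the point nearest to $\check f$ among $x^{(1)},\dots,x^{(J)}$, ties being broken by the index. Define

$$T=\|Y-\check f\|^2+\frac2{\sqrt\delta}\langle Z_0,\check f-x^*\rangle,\qquad H=\frac{\|\check f-x^*\|}2,\qquad\kappa=10\sqrt{\frac{\log J}{\delta}}.\tag{4}$$

LEMMA 2.1. *For all $g$ and $f$,*

$$\mathbb P_f\big[\,|T-\|\varepsilon\|^2-\check L^2|>\kappa(\check L+H)\big]\le 2/J,\qquad \mathbb P_f[H>\check L]\le1/J.$$

The statistic $T$ is a variant of the Monte Carlo risk estimates of Breiman (1992) and Ramani, Blu and Unser (2008). Its analysis uses the same independence as the splitting device of Robins and van der Vaart. The useful feature here is that the fluctuations of $\|\varepsilon\|^2$, of order $\sqrt n$, are not multiplied by $1/\delta$.

Lemma 2.1 does not concern $g(Y)$, which may be far from all the $x^{(j)}$. We shall predict the distance from $f$ to $g(Y)$ from measured distances between $f$ and other points. To do so, we allow the candidates for $f$ to leave $\mathbb R^n$, and select the one farthest from it.

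LEMMA 2.2. *Let $\mathcal C$ be the set of points $p\in\mathbb R^n\times\mathbb R_+$ satisfying a finite nonempty family of constraints $a_i\le\|x_i-p\|\le b_i$, with $x_i\in\mathbb R^n$ and $a_i,b_i\in\mathbb R$. If $\mathcal C\neq\varnothing$, it has a unique point $p^*=(c^*,w^*)$ with maximal last coordinate. For all $p=(c,w)\in\mathcal C$,*

$$\|c-c^*\|^2\le (w^*)^2-w^2,\qquad\|p-p^*\|^2\le2\big((w^*)^2-w^2\big).\tag{5}$$

We call $p^*$ the *summit* of $\mathcal C$. It solves a convex quadratic program in the variables $(c,\|c\|^2+w^2)$, and is a semialgebraic, hence measurable, function of the constraints.

The two lemmas are combined as follows. We add noise to $Y$ in small steps and read the resulting path backward. At each step the current summit predicts the next loss. By (5), every bad prediction lowers the summit, so bad predictions are rare. If the total added variance is of order $n^{-1/2}$, the path is nearly stationary. The last prediction, which concerns $g(Y)$, is then about as reliable as a typical one.

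Adding noise in order to extrapolate back to the data recalls the SIMEX method of Cook and Stefanski (1994). The counting of bad predictions is modeled on mistake bounds for maximal margin rules [Li and Long (2002)]. The random length of the path used below is borrowed from online-to-batch conversions [Helmbold and Warmuth (1995)].

### 2.2. Construction of the radius

Given integers $K\ge1$ and $J\ge3$, set

$$\ell=\log J,\qquad\delta=\frac1{2K\sqrt{n\ell}},\qquad d=32\sqrt K\,n^{1/4}\ell^{3/4},\qquad R=\sqrt{10n\ell}.\tag{6}$$

Let $Z_{i,j}$, $i\ge1$, $0\le j\le J$, be independent standard Gaussian vectors, independent of $Y$. Put

$$Y_0=Y,\qquad Y_i=Y_{i-1}+\sqrt\delta Z_{i,0},\qquad x_i=g(Y_i).$$

For $i\geq1$, let $T_i$ be the statistic (4) computed from $Y_{i-1}$ and $Z_{i,0},\dots,Z_{i,J}$, and let $\lambda_i=(T_i-n)_+^{1/2}$. For $1\le a\le b$ define

$$\mathcal C_{a,b}=\big\{p\in\mathbb R^n\times\mathbb R_+:\ \|Y_b-p\|\le R,\ \ \big|\|x_i-p\|-\lambda_i\big|\le d\ \text{ for }a\le i\le b\big\}.$$

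Let $p_{a,b}$ be its summit, or $Y_b$ if the set is empty. Finally, draw $\nu$ uniformly in $\{1,\dots,K\}$, independently of everything else, and set

$$\hat L=\|\hat f-p_{1,\nu}\|.$$

PROPOSITION 2.1. *For all $g$, $f$ and $r>0$,*

$$\mathbb P_f\big[\,|\hat L-L|>4d,\ \min\{\hat L,L,R\}\le r\big]\le\frac{2+(2+r/d)^2}K+\frac{27K}J,\tag{7}$$

$$\mathbb P_f[L>\sqrt2\,\hat L]\le 7K/J.\tag{8}$$

We now let the data choose the resolution $d$. Given $\theta\in\,]0,1]$ and $0<\beta\le\alpha<1$, put

$$M=4+24/\theta,\qquad K_0=\big\lceil4\big(2+(M+2)^2\big)/\alpha\big\rceil,\qquad J_0=\lceil108K_0/\beta\rceil.$$

For $k\ge0$, let $\hat L_k$ and $d_k$ correspond to $(K,J)=(2^kK_0,4^kJ_0)$. Define

$$\hat k=\min\{k\ge0:\hat L_k\le Md_k\},\qquad\hat\rho=\hat L_{\hat k}+4d_{\hat k}.\tag{9}$$

THEOREM 2.1. *Let $g$ be any Borel map and $n\ge1$. For all $f\in\mathbb R^n$, the index $\hat k$ is almost surely finite and*

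$$\mathbb P_f\big[L\le\hat\rho\le L+\max\{\theta L,\Delta\}\big]\ge1-\alpha,\tag{10}$$

$$\mathbb P_f\big[f\in\mathcal B(\hat f,\sqrt2\,\hat\rho)\big]\ge1-\beta,\tag{11}$$

*where*

$$\Delta=8d_0\le C\,\frac{n^{1/4}}{\theta\sqrt\alpha}\,\log^{3/4}\Big(\frac e{\theta\beta}\Big).$$

Some remarks are in order.

1. With $\alpha=\beta$, inequality (10) gives (3). When $\beta$ is very small, one may keep $\alpha$ fixed and use (11). The dependence on $\beta$ is then logarithmic, at the cost of a factor $\sqrt2$.
2. The center is not randomized, and the radius need not be. Given $Y$, each of (10) and (11) asks that $\hat\rho$ lie in an interval. Replacing $\hat\rho$ by its conditional median given $Y$ therefore at most doubles the error probabilities.
3. The numerical constants were chosen to keep the proofs short. They are not calibrated for practical use.

The factor $1+\theta$ can be dropped if a larger remainder is accepted.

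PROPOSITION 2.2. *For every $g$ and $\beta\in\,]0,1[$ there is an explicit radius $\bar\rho$ such that, for all $f$,*

$$\mathbb P_f\big[L\le\bar\rho\le L+Cn^{3/8}\beta^{-1/4}\log^{3/4}(en/\beta)\big]\ge1-\beta.$$

### 2.3. Linear spaces, and comparison with earlier procedures

When the center may be slightly perturbed, Lemma 2.1 alone yields exact constants. Let $\alpha,\beta>0$ with $\alpha+\beta<1$, let $\delta\in\,]0,1]$ and let $J>5/\min\{\alpha,\beta\}$. With the notation (4), set

$$q^-=q_n(1-\beta+2/J),\qquad W=q_n(\alpha-5/J)-q^-,\qquad\check\rho=\kappa+(T-q^-+\kappa H)_+^{1/2}.$$

Consider a finite family of linear spaces $S_m$, with dimensions $\mathcal D_m$ and positive weights $\pi_m$ summing to one. Theorem 5.1 of Bellec (2018), applied to orthogonal projectors, provides an estimator $g_\pi$ with the following property. If $U\sim\mathcal N(f,(1+\delta)I_n)$ and $x>0$, then with probability at least $1-e^{-x}$,

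$$\|g_\pi(U)-f\|^2\le\min_m\big\{\|\Pi_{S_m}U-f\|^2+(1+\delta)(60\log(1/\pi_m)+30x)\big\}.\tag{12}$$

THEOREM 2.2. *For all $g$ and $f$, the ball $\mathcal B(\check f,\check\rho)$ contains $f$ with probability at least $1-\beta$, and*

$$\mathbb P_f\big[\check\rho\le(\check L^2+W)^{1/2}+5\kappa/2\big]\ge1-\alpha+2/J.\tag{13}$$

*If $g=g_\pi$, then $\mathbb P_f[\check\rho\le\min_m\rho_m(f)]\ge1-\alpha$ for all $f$, where*

$$\rho_m(f)=\Big[\|f-\Pi_{S_m}f\|^2+(1+\delta)\Big(q_{\mathcal D_m}(1/J)+60\log\frac1{\pi_m}+30\log J\Big)+W\Big]^{1/2}+\frac{5\kappa}2.$$

Take first $\delta=1$, $J=\lceil10/(\alpha\beta)\rceil$ and $\pi_m$ proportional to $\beta_m$. By the quantile bounds (15) below, for $f\in S_m$,

$$\rho_m^2(f)\le C(\alpha)\max\{\mathcal D_m,\sqrt{n\log(1/\beta)},\log(1/\beta_m)\}.$$

In contrast with (2), the size of the family no longer multiplies $\sqrt n$. This order of magnitude can also be obtained by combining (12) with the method of Robins and van der Vaart.

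Now fix $\alpha$ and $\beta$, and take $\delta=n^{-1/4}$ and $J=n$. Then $\kappa^2=o(\sqrt n)$ and, by the central limit theorem, $W\sim(z_\alpha+z_\beta)\sqrt{2n}$. Uniformly in $f$, $m$ and the family,

$$\rho_m^2(f)\le(1+o(1))\Big[\|f-\Pi_{S_m}f\|^2+\mathcal D_m+(z_\alpha+z_\beta)\sqrt{2n}+60\log\frac1{\pi_m}\Big].\tag{14}$$

By Theorem 3.2, no honest ball does better on $S_m$, to first order, whenever $\log(1/\pi_m)=o(\mathcal D_m+\sqrt n)$. The splitting method does not reach this bound in general. With variances $1+\delta$ and $1+1/\delta$ for the two samples, it multiplies $\mathcal D_m$ by the first factor and the $\sqrt n$ term by the second.

### 2.4. Inference after variable selection

Let the $S_m$ be the spans of the subsets $m$ of columns of an $n\times p$ matrix, and let $1/\pi_m=(p+1)\binom p{|m|}$. If $f$ is a combination of $s\ge1$ columns, Theorem 2.2 gives a squared radius of order $s\log(ep/s)+\sqrt n$. For $p=n$, the bound in Baraud (2004) is of order $\sqrt{ns\log(en/s)}$. Theorem 2.1 goes further: the statistician may keep the fit produced by any specified algorithm, such as best subset or stepwise regression, and obtain a radius which tracks its actual error.

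The method also applies to a contrast $\langle u(Y),f\rangle$, where the unit vector $u(Y)$ is selected by any known measurable rule. For $g(y)=y+Au(y)$ with $A=q_n(\beta)$,

$$0\le L-A-\langle u(Y),\varepsilon\rangle\le\|\varepsilon\|^2/(2A).$$

For fixed $\beta$, Proposition 2.2 thus gives an interval for $\langle u(Y),f\rangle$ with unconditional coverage $1-2\beta$ and length $O(n^{3/8}\log^{3/4}n)$. Scheffé's interval, which does not use the rule, has length of order $\sqrt n$.

## 3. Lower bounds, and the case of an imprecise variance

### 3.1. How small can the radius be?

Here $\sigma=1$ and all procedures may be randomized. The order $n^{1/4}$ in (3) is necessary by the bounds of Li (1989) and Baraud (2004), since $L=0$ when $g\equiv0$ and $f=0$. A prescribed center creates a further obstruction.

THEOREM 3.1. *Let $n\ge30000$, $\beta\in\,]0,1/8[$ and $k=\lfloor\min\{n,(n/(2000\beta))^{2/3}\}\rfloor$. There exist an estimator $g$ and a finite set $\mathcal F\subset\mathbb R^n$, on which $L\le8\sqrt n$ surely, such that every statistic $\tilde\rho$ satisfies*

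$$\min_{f\in\mathcal F}\mathbb P_f\big[L\le\tilde\rho<L+\sqrt k/16\big]<1-\beta.$$

This has two consequences.

1. For fixed $\beta$, $\sqrt k$ is of order $n^{1/3}$, so (3) fails for $\theta=0$. By (13), an excess of order $n^{1/4}$ becomes possible once a noise of variance $n^{-1/2}$ is added to the argument of $g$.
2. For $\beta=1/(2000\sqrt n)$ we have $k=n$. At this level Proposition 2.2 is sharp up to the logarithm. So is (10), with $\alpha=\beta$ and fixed $\theta\le1/256$. The power of $1/\alpha$ in $\Delta$ therefore cannot be reduced.

The next result matches (14).

THEOREM 3.2. *Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. For each $n$, let $S\subset\mathbb R^n$ be a linear space of dimension $\mathcal D=\mathcal D(n)$, and let $\mathcal B(\tilde f,\tilde\rho)$ have coverage at least $1-\beta$ on $\mathbb R^n$. If $\mathbb P_f[\tilde\rho\le r_n]\ge1-\alpha$ for all $f\in S$, then*

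$$\liminf_{n\to\infty}\frac{r_n^2}{\mathcal D+(z_\alpha+z_\beta)\sqrt{2n}}\ge1.$$

### 3.2. Construction when the variance lies in an interval

Suppose that we only know that $\sigma\in I=[\sqrt{1-\eta}\,\tau,\tau]$, with $\tau>0$ and $\eta\in[0,1[$. We run the procedure at the *lower* end of $I$. Let $\hat\rho_0$ be the radius (9), computed with levels $\alpha/2$ and $\beta/2$ as if $\sigma$ were $\sqrt{1-\eta}\,\tau$. Let $\Delta$ be as in Theorem 2.1 for these levels, and set

$$\gamma=\tau\sqrt{\eta\,q_n(\beta/2)},\qquad\hat\rho=\hat\rho_0+\gamma.$$

THEOREM 3.3. *For every $g$, all $f\in\mathbb R^n$ and all $\sigma\in I$,*

$$\mathbb P_{f,\sigma}\big[L\le\hat\rho\le(1+\theta)L+\tau\Delta+3\gamma\big]\ge1-\alpha,\qquad\mathbb P_{f,\sigma}[L\le\sqrt2\,\hat\rho]\ge1-\beta.$$

For fixed $\theta$, $\alpha$ and $\beta$, the remainder is of order $\tau\max\{n^{1/4},\sqrt{\eta n}\}$. Theorem 3.1 of Baraud (2004) shows that no honest radius is of smaller order when $2\beta+\alpha<1-e^{-1/36}$.

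## 4. Proofs

We use the following bounds of Laurent and Massart (2000): for $x>0$,

$$q_{\mathcal D}(e^{-x})\le\mathcal D+2\sqrt{\mathcal Dx}+2x,\qquad q_{\mathcal D}(1-e^{-x})\ge\mathcal D-2\sqrt{\mathcal Dx}.\tag{15}$$

### 4.1. Proof of Lemma 2.1

Put $\ell=\log J$ and $V=\varepsilon-Z_0/\sqrt\delta$. Expanding $\|Y-\check f\|^2$ gives

$$T-\|\varepsilon\|^2-\check L^2=-2\langle V,\check f-f\rangle-\frac2{\sqrt\delta}\langle Z_0,x^*-f\rangle.\tag{16}$$

The vector $V$ has covariance $(1+1/\delta)I_n$, where $1+1/\delta\le2/\delta$. It is uncorrelated with $\varepsilon+\sqrt\delta Z_0$, hence independent of $\check f$. Also, $Z_0$ is independent of $x^{(j)}$ for each $j\ge1$.

A standard Gaussian variable exceeds $2\sqrt\ell$ in absolute value with probability at most $J^{-2}$. Outside an event of probability at most $(J+1)/J^2\le2/J$, we therefore have

$$|\langle V,\check f-f\rangle|\le2\sqrt{2\ell/\delta}\,\check L,\qquad|\langle Z_0,x^{(j)}-f\rangle|\le2\sqrt\ell\,\|x^{(j)}-f\|\quad(1\le j\le J).$$

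Since $\|x^*-f\|\le\check L+2H$, the absolute value of (16) is then at most

$$4\sqrt{\ell/\delta}\,\big((1+\sqrt2)\check L+2H\big)\le\kappa(\check L+H).$$

The variables $\|x^{(j)}-f\|$, $0\le j\le J$, are exchangeable. The one of index $0$ is thus strictly the smallest with probability at most $1/(J+1)$. When it is not, some $j\ge1$ satisfies $\|x^{(j)}-\check f\|\le2\check L$, and so $H\le\check L$. $\square$

### 4.2. Proof of Lemma 2.2

The set $\mathcal C$ is compact, so it has a point $p^*$ with maximal last coordinate. For $p\in\mathcal C$ and $t\in\,]0,1[$, define $p_t=(c_t,w_t)$, with $w_t\geq0$, by

$$c_t=(1-t)c^*+tc,\qquad w_t^2=(1-t)(w^*)^2+tw^2+t(1-t)\|c-c^*\|^2.$$

For every $x\in\mathbb R^n$,

$$\|x-p_t\|^2=(1-t)\|x-p^*\|^2+t\|x-p\|^2.$$

Hence $p_t\in\mathcal C$ and $w_t\le w^*$, that is, $(1-t)\|c-c^*\|^2\le(w^*)^2-w^2$. Letting $t\to0$ gives the first inequality of (5), and with it uniqueness. The second follows since $(w^*-w)^2\le(w^*)^2-w^2$. $\square$

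### 4.3. Proof of Proposition 2.1

Put $L_i=\|x_i-f\|$ and $v=2\sqrt{n\ell}+2\ell$. As $\ell\ge1$, we have $n+v\le5n\ell$. For $0\le a<b$ define

$$\hat L_{a,b}=\|x_a-p_{a+1,b}\|,\qquad E_{a,b}=\big\{|\hat L_{a,b}-L_a|>4d,\ \min\{\hat L_{a,b},L_a,R\}\le r\big\}.$$

The event in (7) is $E_{0,\nu}$. We proceed through three claims.

CLAIM 1. *For $1\le i\le K+1$,*

$$\mathbb P_f[|\lambda_i-L_i|>d]\le6/J,\qquad\mathbb P_f[\|Y_i-f\|>R]\le1/J.$$

PROOF. The second bound follows from (15), because $1+i\delta\le2$ and $2(n+v)\le R^2$.

For the first, write $Y_{i-1}=f'+\varepsilon$ with $f'=f+\sqrt\delta\sum_{1\le j<i}Z_{j,0}$, and set $L'=\|x_i-f'\|$. The vector $f'$ is independent of $(\varepsilon,Z_{i,0},\dots,Z_{i,J})$, so Lemma 2.1 applies conditionally on $f'$. By (15), $|\|\varepsilon\|^2-n|\le v$ with probability at least $1-2/J$. Thus, with probability at least $1-5/J$,

$$|\lambda_i^2-L'^2|\le|T_i-n-L'^2|\le v+2\kappa L'.$$

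Let $u=|\lambda_i-L'|$. If $u>0$, dividing by $\lambda_i+L'\ge\max\{u,L'\}$ gives $u\le v/u+2\kappa$. In all cases $u\le2\kappa+\sqrt v$. Moreover, with probability at least $1-1/J$,

$$|L'-L_i|^2\le\|f'-f\|^2\le K\delta(n+v)\le\tfrac52\sqrt{n\ell}.$$

With $\omega=\sqrt K n^{1/4}\ell^{3/4}$, we have $2\kappa=20\sqrt2\,\omega$, $v\le4\omega^2$ and $\sqrt{n\ell}\le\omega^2$. The total error is at most $(20\sqrt2+2+\sqrt{5/2})\,\omega\le d$. $\square$

CLAIM 2. *For $1\le a,k\le K$, we have $\mathbb P_f[E_{0,k}]\le2\,\mathbb P_f[E_{a,a+k}]+1/J$.*

PROOF. The indicator of $E_{a,a+k}$ is a function of $Y_a$ and of the array $(Z_{a+i,j})_{1\le i\le k,\,0\le j\le J}$. This function is the same for all $a\ge0$. The array is independent of $Y_a$, and its law does not depend on $a$. There is therefore a function $\psi_k$ with values in $[0,1]$ such that

$$\mathbb P_f[E_{a,a+k}]=\mathbb E_f\,\psi_k(Y_a)\qquad\text{for all }a\ge0.$$

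Now $Y_a\sim\mathcal N(f,tI_n)$, with $t=1+h$ and $h=a\delta\le1/(2\sqrt{n\ell})$. On the set $\{y:\|y-f\|^2\ge n-2\sqrt{n\ell}\}$, the logarithm of the ratio of the density of $Y_0$ to that of $Y_a$ satisfies

$$\begin{aligned}\frac n2\log t-\frac{1-1/t}2\|y-f\|^2&\le\frac n2\Big(\log t-1+\frac1t\Big)+h\sqrt{n\ell}\\&\le\frac{nh^2}4+\frac12\le\frac9{16}<\log2.\end{aligned}$$

By (15), $Y_0$ falls outside this set with probability at most $1/J$. $\square$

Let $G$ be the event on which $\|Y_{K+1}-f\|\le R$ and $|\lambda_i-L_i|\le d$ for $1\le i\le K+1$. By Claim 1, $\mathbb P_f[G^c]\le(6K+7)/J\le13K/J$.

CLAIM 3. *On $G$, at most $1+(2+r/d)^2/2$ of the events $E_{a,K+1}$, $1\le a\le K$, occur.*

PROOF. On $G$, the sets $\mathcal C_{1,K+1}\subset\dots\subset\mathcal C_{K+1,K+1}$ all contain $f$. Their summits $p_a=(c_a,w_a)$ satisfy $0\le w_1\le\dots\le w_{K+1}\le R$. Since $p_a$ obeys the constraint of index $a$,

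$$\big|\|x_a-p_a\|-L_a\big|\le2d.$$

Suppose that $E_{a,K+1}$ occurs. Then $|\|x_a-p_{a+1}\|-L_a|>4d$, so that $\|p_{a+1}-p_a\|>2d$. By (5),

$$w_{a+1}^2-w_a^2>2d^2.$$

On the other hand, since $x_a\in\mathbb R^n$,

$$w_a\le\|x_a-p_a\|\le L_a+2d,\qquad w_a\le w_{a+1}\le\min\{\hat L_{a,K+1},R\}.$$

Hence $w_a\le r+2d$. If $N\geq1$ of the events occur and $a$ is the largest of their indices, we obtain $2d^2(N-1)\le w_a^2\le(r+2d)^2$. $\square$

*Conclusion.* Claim 2 with $a=K+1-k$, followed by Claim 3, gives

$$\begin{aligned}\mathbb P_f[E_{0,\nu}]=\frac1K\sum_{k=1}^K\mathbb P_f[E_{0,k}]&\le\frac2K\sum_{a=1}^K\mathbb P_f[E_{a,K+1}]+\frac1J\\&\le\frac{2+(2+r/d)^2}K+\frac{26K+1}J.\end{aligned}$$

This proves (7).

By Claim 1, $f\in\mathcal C_{1,\nu}$ with probability at least $1-7K/J$. In that case, writing $p_{1,\nu}=(c,w)$, the first inequality of (5) gives $\|f-c\|\le w$. Therefore $L\le\|\hat f-c\|+w\le\sqrt2\,\hat L$, which proves (8). $\square$

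### 4.4. Proof of Theorem 2.1 and Proposition 2.2

Let

$$F_k=\big\{|\hat L_k-L|>4d_k,\ \min\{\hat L_k,L\}\le Md_k\big\}.$$

By (7) with $r=Md_k$, we have $\mathbb P_f[F_k]\le2^{-k}(\alpha/4+\beta/4)$. These probabilities sum to at most $\alpha$. Since $J_0\ge4$,

$$\sqrt2\le d_{k+1}/d_k\le2^{1/2}\,2^{3/4}<3.$$

By the Borel–Cantelli lemma, almost surely, for all large $k$ the event $F_k$ fails and $L\le(M-4)d_k$. For such $k$ we have $\hat L_k\le Md_k$, so $\hat k$ is finite.

Assume that no $F_k$ occurs. Then $|\hat L_{\hat k}-L|\le4d_{\hat k}$, that is,

$$L\le\hat\rho\le L+8d_{\hat k}.$$

If $\hat k=0$, then $8d_{\hat k}=\Delta$. Otherwise $\hat L_{\hat k-1}>Md_{\hat k-1}$, and the failure of $F_{\hat k-1}$ forces $L>(M-4)d_{\hat k-1}$. Consequently,

$$8d_{\hat k}\le24d_{\hat k-1}\le\frac{24L}{M-4}=\theta L.$$

This proves (10). By (8), the probability that $L>\sqrt2\,\hat L_k$ for some $k$ is at most $14K_0/J_0\le\beta$, which proves (11). The bound on $\Delta$ follows from $K_0\le C/(\theta^2\alpha)$ and $J_0\le C/(\theta\beta)^2$.

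We turn to Proposition 2.2. If $\beta\ge n^{-1/2}$, take

$$K=\lceil22\,n^{1/4}\beta^{-1/2}\rceil,\qquad J=\lceil54K/\beta\rceil,\qquad\bar\rho=\hat L+4d.$$

Since $2R^2/d^2\le\sqrt n/K$, inequality (7) with $r=R$ yields

$$\mathbb P_f[|\hat L-L|>4d]\le\frac{10}K+\frac{\sqrt n}{K^2}+\frac\beta2\le\Big(\frac{10}{22}+\frac1{484}+\frac12\Big)\beta\le\beta,$$

and $8d$ is of the announced order. If $\beta<n^{-1/2}$, take $\bar\rho=\|\hat f-Y\|+\sqrt{q_n(\beta)}$. With probability at least $1-\beta$,

$$0\le\bar\rho-L\le2\sqrt{q_n(\beta)}\le C\sqrt{n\log(e/\beta)}.$$

This suffices, because now $\sqrt n\le n^{3/8}\beta^{-1/4}$. $\square$

### 4.5. Proof of Theorem 2.2

Put $B=T-q^-+\kappa H$, and note that $W\ge0$ since $\alpha+\beta<1$. By Lemma 2.1, with probability at least $1-\beta$,

$$\|\varepsilon\|^2\ge q^-\quad\text{and}\quad|T-\|\varepsilon\|^2-\check L^2|\le\kappa(\check L+H).$$

These inequalities imply $\check L(\check L-\kappa)\le B$, and hence $\check L\le\kappa+B_+^{1/2}=\check\rho$.

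With probability at least $1-\alpha+2/J$, the second inequality holds together with $H\le\check L$ and $\|\varepsilon\|^2\le q^-+W$. Then

$$B\le\check L^2+W+3\kappa\check L\le\big((\check L^2+W)^{1/2}+3\kappa/2\big)^2,$$

which gives (13).

Finally, let $m$ minimize $\rho_m(f)$, and let $U=Y+\sqrt\delta Z_0$. With probability at least $1-1/J$,

$$\|\Pi_{S_m}U-f\|^2\le\|f-\Pi_{S_m}f\|^2+(1+\delta)q_{\mathcal D_m}(1/J).$$

Combining this with (13), and with (12) for $x=\log J$, proves the last assertion. $\square$

### 4.6. Proof of Theorem 3.1

We place an error-correcting code, tuned to its decoding threshold, on each of many blocks of $k$ coordinates. Gaussian isoperimetry then shows that some block is likely enough to be ambiguous. For its use in the study of decoding thresholds, see Tillich and Zémor (2004). The assumptions imply $k\ge24$.

We start with the Gilbert–Varshamov argument. Let $\Gamma$ be maximal among the subgroups of $\{-1,1\}^k$ whose distinct elements differ in at least $k/4$ coordinates. Every point $u$ of the cube is at Hamming distance less than $k/4$ from $\Gamma$, since otherwise $\Gamma\cup u\Gamma$ would be a larger such subgroup. By Hoeffding's inequality, a Hamming ball of this radius contains at most a fraction $e^{-k/8}$ of the cube. Thus $|\Gamma|\ge e^{k/8}$. Distinct $x,x'\in\Gamma$ satisfy $\langle x,x'\rangle\le k/2$ and $\|x-x'\|^2\ge k$.

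Let $X$ be uniform on $\Gamma$ and, given $X$, let $y\sim\mathcal N(aX,I_k)$. The posterior probability of $x$ is

$$P_x(y)=\frac{\Lambda_x(y)}{\sum_{x'}\Lambda_{x'}(y)},\qquad\Lambda_x(y)=e^{a\langle x,y\rangle-a^2k/2}.$$

Since $\Gamma$ is a group, the law of $P_X(y)$ given $X=x$ does not depend on $x$.

CLAIM 4. *For some $a\in[1/4,4]$, the probability $\mu=\mathbb P[1/4\le P_X(y)\le3/4]$ is at least $1/(121\sqrt k)$.*

PROOF. The function $\phi(a)=\mathbb E P_X(y)$ is continuous. With $\mathbb E_0$ the expectation under $\mathcal N(0,I_k)$,

$$\phi(a)=\frac1{|\Gamma|}\mathbb E_0\frac{\sum_x\Lambda_x^2}{\sum_x\Lambda_x}\le\frac1{|\Gamma|}\mathbb E_0\Big(\sum_x\Lambda_x^2\Big)^{1/2}\le|\Gamma|^{-1/2}e^{a^2k/2}.$$

Hence $\phi(1/4)\le e^{-k/32}<1/2$. Next, $1-P_x\le\sum_{x'\ne x}(\Lambda_{x'}/\Lambda_x)^{1/2}$. Given $X=x$, the term of index $x'$ has mean $e^{-a^2\|x-x'\|^2/8}$. Hence $1-\phi(4)\le2^ke^{-2k}<1/2$. We choose $a\in[1/4,4]$ with $\phi(a)=1/2$.

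Condition on $X=x$. As $P_x$ has mean $1/2$, each of the events $\{P_x\ge1/4\}$ and $\{P_x\le3/4\}$ has probability at least $1/3$. We may assume $\mu\le1/6$. Then each of $\{P_x>3/4\}$ and $\{P_x<1/4\}$ has probability at least $1/6$.

Let $\chi$ be $P_x$ truncated to $[1/4,3/4]$, so that $\mathbb E|\chi-\mathbb E\chi|\ge1/12$. Lipschitz functions of a Gaussian vector with identity covariance satisfy

$$\mathbb E|\chi-\mathbb E\chi|\le\sqrt{\pi/2}\;\mathbb E\|\nabla\chi\|$$

[Pisier (1986)]. Since $\|\nabla P_x\|\le2a\sqrt k\le8\sqrt k$, we get $1/12\le8\sqrt{\pi k/2}\,\mu$, which proves the claim. $\square$

Let $N=\lfloor n/k\rfloor$. Draw $f=(aX_1,\dots,aX_N,0,\dots,0)$, with the $X_j$ independent and uniform on $\Gamma$, and let $\mathcal F$ be the support of this prior. Call the $j$th block of $Y$ *ambiguous* if the posterior probability of $\{X_j=x\}$ lies in $[1/4,3/4]$ for some $x\in\Gamma$. By Claim 4 and independence, an ambiguous block exists with probability at least

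$$1-e^{-N/(121\sqrt k)}\ge\frac12\min\Big\{1,\frac n{242k^{3/2}}\Big\}.$$

In that case, select the first such pair $(j,x)$ in some fixed order, and let $g(Y)$ equal $a\sqrt N\,x$ on block $j$ and $0$ elsewhere. Otherwise set $g(Y)=0$. In both cases $L\le2a\sqrt{Nk}\le8\sqrt n$.

When an ambiguous block exists,

$$L^2=2a^2Nk-2a^2\sqrt N\,\langle x,X_j\rangle.$$

Let $L_*$ be the value of $L$ for $X_j=x$. If $X_j\neq x$, then

$$L-L_*=\frac{L^2-L_*^2}{L+L_*}\ge\frac{a^2\sqrt N\,k}{4a\sqrt{Nk}}\ge\frac{\sqrt k}{16}.$$

Given $Y$ and any auxiliary randomization, both $\{X_j=x\}$ and $\{X_j\ne x\}$ have probability at least $1/4$. The interval $]\tilde\rho-\sqrt k/16,\tilde\rho]$ misses $L$ on at least one of these events. The average probability of failure is thus at least

$$\frac18\min\Big\{1,\frac n{242k^{3/2}}\Big\}>\beta.\qquad\square$$

### 4.7. Proof of Theorem 3.2

Fix $0<c<z_\alpha+z_\beta$ and put $s=c\sqrt{2/n}$. Draw $f=\mu+\sqrt s\,\xi$, where $\mu\sim\mathcal N(0,n\Pi_S)$ and $\xi\sim\mathcal N(0,I_n)$ are independent. Let $\mathbb Q$ be the resulting joint law.

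Given $\mu$, we have $Y\sim\mathcal N(\mu,(1+s)I_n)$. Under $\mathcal N(\mu,I_n)$, the event $\{\tilde\rho\le r_n\}$ has probability at least $1-\alpha$. The Neyman–Pearson lemma and the central limit theorem give

$$\mathbb Q[\tilde\rho\le r_n]\ge\mathbb P\big[(1+s)\|\varepsilon\|^2\le q_n(\alpha)\big]\longrightarrow\Phi(z_\alpha-c)>\beta,$$

where $\Phi$ is the standard Gaussian distribution function. The coverage assumption then implies $\liminf\mathbb Q[\|f-\tilde f\|\le r_n]>0$.

The posterior law of $f$ is Gaussian. Its covariance matrix $\Sigma$ is nonrandom, has eigenvalues at most one, and has trace

$$t_n=\mathcal D\,\frac{n+s}{n+s+1}+(n-\mathcal D)\frac s{1+s}\sim\mathcal D+c\sqrt{2n}.$$

Let $\zeta\sim\mathcal N(0,\Sigma)$. Among balls of a given radius, a Gaussian law gives the largest mass to the one centered at its mean [Anderson (1955)]. Hence

$$\mathbb Q[\|f-\tilde f\|\le r_n]\le\mathbb P[\|\zeta\|^2\le r_n^2].$$

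The variable $\|\zeta\|^2$ has mean $t_n\to\infty$ and variance at most $2t_n$, so $\|\zeta\|^2/t_n\to1$ in probability. It follows that $\liminf r_n^2/t_n\ge1$. Letting $c$ increase to $z_\alpha+z_\beta$ completes the proof. $\square$

### 4.8. Proof of Theorem 3.3

We absorb part of the noise into the mean, as Baraud (2004) does for his lower bound. With $\sigma_0=\sqrt{1-\eta}\,\tau$, we may write

$$Y=f'+\sigma_0\varepsilon',\qquad f'=f+(\sigma^2-\sigma_0^2)^{1/2}\xi,$$

where $\xi$ and $\varepsilon'$ are independent standard Gaussian vectors. Let $L'=\|\hat f-f'\|$. With probability at least $1-\beta/2$,

$$|L-L'|\le\|f-f'\|\le\gamma.\tag{17}$$

Apply Theorem 2.1 conditionally on $f'$. With probability at least $1-\alpha/2$, we have $L'\le\hat\rho_0\le(1+\theta)L'+\sigma_0\Delta$. With probability at least $1-\beta/2$, we have $L'\le\sqrt2\,\hat\rho_0$. Since $\theta\le1$ and $\beta\le\alpha$, intersecting each of these events with (17) gives the two assertions. $\square$

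## References

ANDERSON, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* **6**.

BARAUD, Y. (2004). Confidence balls in Gaussian regression. *Ann. Statist.* **32**.

BELITSER, E. and NURUSHEV, N. (2019). General framework for projection structures. arXiv:1904.01003.

BELLEC, P. C. (2018). Optimal bounds for aggregation of affine estimators. *Ann. Statist.* **46**.

BELLEC, P. C. and ZHANG, C.-H. (2021). Second order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* **49**.

BREIMAN, L. (1992). The little bootstrap and other methods for dimensionality selection in regression: X-fixed prediction error. *J. Amer. Statist. Assoc.* **87**.

CAI, T. T. and LOW, M. G. (2006). Adaptive confidence balls. *Ann. Statist.* **34**.

CHATTOPADHYAY, S., LIU, S. and PANIGRAHI, S. (2026). On the optimality of antithetic randomization for cross-validation. arXiv:2608.08089.

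COOK, J. R. and STEFANSKI, L. A. (1994). Simulation-extrapolation estimation in parametric measurement error models. *J. Amer. Statist. Assoc.* **89**.

HELMBOLD, D. P. and WARMUTH, M. K. (1995). On weak learning. *J. Comput. System Sci.* **50**.

JUDITSKY, A. and LAMBERT-LACROIX, S. (2003). Nonparametric confidence set estimation. *Math. Methods Statist.* **12**.

LAURENT, B. and MASSART, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* **28**.

LI, K.-C. (1989). Honest confidence regions for nonparametric regression. *Ann. Statist.* **17**.

LI, Y. and LONG, P. M. (2002). The relaxed online maximum margin algorithm. *Machine Learning* **46**.

OLIVEIRA, N. L., LEI, J. and TIBSHIRANI, R. J. (2021). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. arXiv:2111.09447.

PISIER, G. (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* **1206**. Springer.

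RAMANI, S., BLU, T. and UNSER, M. (2008). Monte-Carlo SURE: A black-box optimization of regularization parameters for general denoising algorithms. *IEEE Trans. Image Process.* **17**.

ROBINS, J. and VAN DER VAART, A. (2006). Adaptive nonparametric confidence sets. *Ann. Statist.* **34**.

TIAN, X. (2020). Prediction error after model search. *Ann. Statist.* **48**.

TILLICH, J.-P. and ZÉMOR, G. (2004). The Gaussian isoperimetric inequality and decoding error probabilities for the Gaussian channel. *IEEE Trans. Inform. Theory* **50**.
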